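# The sharp range for the dominance of slow solutions under the damping α/t

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study $u''+\frac\alpha t u'+Au+\nabla F(u)=0$, where $A\ge0$ has a kernel and $F$ has order $s>2$. Assuming that $\nabla F$ preserves $\ker A$, Luo and Xiao proved that all data outside $\ker A\times\ker A$ give energy at least $ct^{-\alpha}$ when $\frac{s+2}{s-2}\le\alpha\le\frac{2s}{s-2}$. We show that, under their hypotheses, this statement holds if and only if $\alpha>\frac s{s-2}$, or $\alpha=\frac s{s-2}$ and $s\ge4$. We also answer their question about the invariance assumption. It cannot be dropped from their statement. Without it, however, slow solutions still form an open dense set for every $\alpha>\frac s{s-2}$ when the kernel is finite dimensional. Finally, we remove the logarithm from the upper bound at $\alpha=\frac{2s}{s-2}$.

## 1. Introduction

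Let $H$ be a real Hilbert space with norm $|\cdot|$. Let $A\ne0$ be a nonnegative self-adjoint operator with kernel $N\neq\{0\}$. Let $P$ be the orthogonal projection onto $N$ and $Q=I-P$. Put $V=D(A^{1/2})$, $\|u\|^2=|u|^2+|A^{1/2}u|^2$ and $X=V\times H$. For $\alpha,t_0>0$ we consider mild solutions of
$$u''+\frac\alpha t u'+Au+f(u)=0,\qquad (u,u')(t_0)\in X, \tag{1}$$
where $f=\nabla F:V\to H$. The energy is $E=\frac12|u'|^2+\frac12|A^{1/2}u|^2+F(u)$.

Fix $s>2$ and put $p=s-2$. Our standing hypotheses are conditions (4.1), (H1), (H2) and (H3)(1) of [1]:

* **(G)** $|A^{1/2}v|^2\ge\nu|v|^2$ on $QV$, for some $\nu>0$.
* **(F1)** $F\ge0$ is differentiable, $F(0)=0$, and $|f(u)-f(z)|\le L(\|u\|^p+\|z\|^p)\|u-z\|$.
* **(F2)** $\langle f(u),u\rangle\ge sF(u)$.
* **(F3)** $|u|^s\le M(|A^{1/2}u|)\,(|A^{1/2}u|^2+F(u))$, with $M$ bounded on bounded sets.

The remaining hypothesis (H3)(2) of [1] is $|Qf(u)|\le C\|u\|^p|A^{1/2}u|$. By (G) and (F1) it is equivalent to

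* **(I)** $f(N)\subset N$.

We assume (I) only where stated. Set
$$\alpha_0=\frac s{s-2},\quad \alpha_1=\frac{s+2}{s-2},\quad\alpha_2=\frac{2s}{s-2},\quad \kappa=\min\{\alpha,\alpha_2\},\quad \kappa_*=\min\Big\{\frac{2\alpha s}{s+2},\alpha_2\Big\}.$$
A solution is *slow* if $t^\kappa E(t)$ stays between two positive constants. Let $\mathcal S\subset X$ be the set of data of slow solutions.

### Previous results

For $A=0$, the optimal rate $t^{-\kappa_*}$ comes from Aujol, Dossal and Rondepierre [3].

For (1), Luo and Xiao [2] proved $E=O(t^{-\kappa})$ for $\alpha\ge\alpha_1$, with an extra factor $\log t$ at $\alpha=\alpha_2$. For $\alpha>\alpha_2$, under (I), they found slow solutions with data near the kernel. We quote these results from the account in [1].

The best previous result on dominance is [1, Theorems 4.7 and 4.8]: *if (I) holds and $\alpha_1\le\alpha\le\alpha_2$, then every solution with data outside $N\times N$ satisfies $E\ge ct^{-\alpha}$.* Section 4.3 of [1] asks whether (I) can be dropped.

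The alternative between slow and fast solutions was developed for constant damping by Ghisi, Gobbino and Haraux [5].

### New results

**Theorem A (sharp range).** *Fix $s>2$ and $\alpha,t_0>0$. The following are equivalent.*

(a) *For all $H,A,F$ satisfying the standing hypotheses and (I), every solution with data outside $N\times N$ has $\liminf_{t\to\infty} t^\alpha E(t)>0$.*

(b) *Either $\alpha>\alpha_0$, or $\alpha=\alpha_0$ and $s\ge4$.*

*If $\alpha<\gamma<\frac{2\alpha s}{s+2}$ and $\gamma\le\alpha_0$, there is a counterexample to (a) in $H=\mathbb R^4$ with $E\asymp t^{-\gamma}$.*

**Theorem B (upper bound).** *For every $\alpha>0$, including $\alpha=\alpha_2$, we have $E(t)\le Ct^{-\kappa}$, uniformly for bounded data. If $\alpha<\alpha_2$, then $t^\alpha E(t)$ converges.*

**Theorem C (dominance without invariance).**

1. *Let $\alpha_0<\alpha<\alpha_2$. Then $\mathcal S$ is open, and every solution that is not slow has $E=O(t^{-\kappa_*})$. If $\dim N<\infty$, then $\mathcal S$ is dense, and its complement meets every closed ball in a compact set. If (I) holds, the complement is exactly $N\times N$.*
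2. *Let $\alpha\ge\alpha_2$. Then $\mathcal S$ is open and dense. Every nonzero solution that is not slow has $E\sim ct^{-2\alpha}$ or $E\sim ct^{-\alpha}$ for some $c>0$. The second case requires $\alpha>\alpha_2$.*
3. *If $\dim H<\infty$, then $\mathcal S$ is dense for every $\alpha>0$.*

**Theorem D.** *Let $\alpha>\alpha_0$, and suppose that $f(w)\notin N$ for all $w\in N\setminus\{0\}$. Then, for all but countably many $t_0$, there are data outside $N\times N$ with $E\sim ct^{-2\alpha}$.*

For example, let $\Omega\subset\mathbb R^n$ be a smooth bounded domain, $(n-2)p\le2$, and $F(u)=\frac1s\int_\Omega|u|^s$. For the Neumann Laplacian, (I) holds. In the cubic case, Theorem A extends the range $3\le\alpha\le4$ of [1] to $\alpha\ge2$.

For the shifted Dirichlet Laplacian $A=-\Delta_D-\lambda_1$, the case left open in [1], Theorem D applies because the first eigenfunction is not constant. So the statement of [1] fails for this equation. By Theorem C, its slow data are nevertheless open and dense for all $\alpha>\alpha_0$.

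The sharpness in Theorem A concerns the abstract class of [1]. We do not decide what happens for these particular PDEs when $\alpha<\alpha_0$. We also do not prove density in Theorem C(1) when $\dim N=\infty$ and (I) fails.

## 2. Energy estimates

For well-posedness see [1, Proposition 2.1]. Since $E'=-\frac\alpha t|u'|^2$, the function $E$ is nonincreasing and $t^{2\alpha}E$ is nondecreasing. Hence solutions extend to $(0,\infty)$, and the evolution between any two times is a homeomorphism of $X$. Under (I) it preserves $N\times N$ in both time directions.

The quadratic identities below hold for mild solutions. To see this, apply the spectral projections $1_{[0,j]}(A)$, treat the nonlinearity as a forcing term, and let $j\to\infty$ in the integrated identity.

In Sections 2–6, estimates are for $t\ge t_1:=\max\{t_0,1,\alpha/\sqrt\nu\}$. The constants $C$, and those in $\lesssim$ and $\asymp$, are uniform for bounded data. Those in $O(\cdot)$ may depend on the solution. Put
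$$w=Pu,\quad v=Qu,\quad K=\tfrac12|w'|^2+F(w),\quad g=f(w)-f(u),\quad\beta=2/p.$$
Then $\alpha_0=\beta+1$, $\alpha_1=2\beta+1$ and $\alpha_2=2\beta+2=s\beta$. The hypotheses give $f(0)=0$, $|f(u)|\le L\|u\|^{s-1}$, $F(u)\le L\|u\|^s$, and
$$\|u\|^s+\|v\|^2\lesssim E,\qquad |w|^s\asymp F(w)\le K\lesssim E,\qquad |g|\lesssim\|u\|^p\|v\|. \tag{2}$$
The kernel component solves $w''+\frac\alpha tw'+Pf(w)=Pg$.

**Lemma 1.** (a) *If $0<\mu\le\alpha$ and $\mu<\alpha_2$, then $E\lesssim t^{-\mu}$. If $\alpha<\alpha_2$, there is $\vartheta>0$ such that*
$$t^\alpha E(t)\le\tau^\alpha E(\tau)+C\tau^{-\vartheta}\qquad(t\ge\tau\ge t_1). \tag{3}$$
(b) *If $0<\mu\le\kappa_*$, then*
$$t^{\mu/2}K(t)^{1/2}\lesssim1+\int_{t_1}^t\tau^{\mu/2}|g(\tau)|\,d\tau .$$

*Proof.* First let $\mu<\alpha_2$. We use a Lyapunov function of the type in [1, 3, 4]. Take $(z,e,h,\lambda)=(u,E,0,\mu/2)$ in case (a), and $(z,e,h,\lambda)=(w,K,Pg,\mu/s)$ in case (b). With $c_0=\lambda(\alpha+1-\mu)$, set
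$$G=t^\mu\Big(e+\frac\lambda t\langle z,z'\rangle+\frac{c_0}{2t^2}|z|^2\Big).$$
Differentiation gives
$$\begin{aligned}t^{1-\mu}G'={}&\big(\tfrac\mu2+\lambda-\alpha\big)|z'|^2+\big(\tfrac\mu2-\lambda\big)|A^{1/2}z|^2+\mu F(z)-\lambda\langle f(z),z\rangle\\&+\frac{c_0(\mu-2)}{2t^2}|z|^2+\langle h,tz'+\lambda z\rangle .\end{aligned}$$
In both cases the first line on the right is nonpositive. Put $\vartheta=1-\mu/\alpha_2>0$. By (2),
$$t^{\mu/2-1}|z|\lesssim t^{-\vartheta}(t^\mu e)^{1/s},\qquad t^{\mu/2}|z'|\lesssim(t^\mu e)^{1/2}.$$
Since $\frac12+\frac1s<1$, for a large constant $C$ the function $Y=G+C$ satisfies
$$Y\asymp1+t^\mu e,\qquad|G-t^\mu e|\lesssim t^{-\vartheta}Y,\qquad Y'\lesssim t^{-1-2\vartheta}Y+t^{\mu/2}|h|Y^{1/2}.$$
Gronwall's inequality for $Y^{1/2}$ gives both bounds. In case (a), $Y$ is then bounded, and integrating the last inequality with $\mu=\alpha$ gives (3).

It remains to prove (b) for $\mu=\alpha_2$, in which case $\alpha\ge\alpha_1$. Use the Emden–Fowler variables $\sigma=\log t$ and $\xi=t^\beta w$, with a dot for $d/d\sigma$. Put $d=\alpha-\alpha_1\ge0$ and $k=\beta(\alpha-\alpha_0)>0$. Then
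$$\ddot\xi+d\dot\xi-k\xi+t^{\beta+2}Pf(w)=t^{\beta+2}Pg. \tag{4}$$
Let $J=\frac12|\dot\xi|^2-\frac k2|\xi|^2+t^{\alpha_2}F(w)$. By (F2),
$$\begin{aligned}\dot J&=-d|\dot\xi|^2-\beta t^{\alpha_2}\big(\langle f(w),w\rangle-sF(w)\big)+t^{\beta+2}\langle g,\dot\xi\rangle\\&\le-d|\dot\xi|^2+t^{\beta+2}|g||\dot\xi|.\end{aligned} \tag{5}$$
Since $t^{\alpha_2}F(w)\asymp|\xi|^s$, we have $Y:=J+C\asymp1+t^{\alpha_2}K$ for large $C$. By (5), $Y'\lesssim t^{\alpha_2/2}|g|Y^{1/2}$, and (b) follows. ∎

For $(y,z)\in QV\times QH$ put
$$\mathcal N_t(y,z)=\Big(|z|^2+|A^{1/2}y|^2+\frac\alpha t\langle y,z\rangle\Big)^{1/2}\asymp\|y\|+|z|.$$

**Lemma 2.** *Suppose that $y'=z+h_1$ and $z'=-Ay-\frac\alpha tz+h_2$, with $h_1\in L^1_{\rm loc}(QV)$ and $h_2\in L^1_{\rm loc}(QH)$. Then $\mathcal N=\mathcal N_t(y,z)$ is locally absolutely continuous, and*
$$|(t^{\alpha/2}\mathcal N)'|\le Ct^{\alpha/2}\big(t^{-2}\mathcal N+\|h_1\|+|h_2|\big),\qquad C=C(\alpha,\nu).$$

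*Proof.* Direct differentiation gives
$$(\mathcal N^2)'+\frac\alpha t\mathcal N^2=-\frac\alpha{t^2}\langle y,z\rangle+2\langle z,h_2\rangle+2\langle A^{1/2}y,A^{1/2}h_1\rangle+\frac\alpha t\big(\langle h_1,z\rangle+\langle y,h_2\rangle\big).$$
Use this to bound the derivative of $(t^\alpha\mathcal N^2+\varepsilon)^{1/2}$, and let $\varepsilon\to0$. ∎

For $n=\mathcal N_t(v,v')$, Lemma 2 gives
$$|(t^{\alpha/2}n)'|\lesssim t^{\alpha/2}\big(t^{-2}n+|Qf(u)|\big). \tag{6}$$

Without (I), the forcing $Qf(w)$ may be too large for (6) to be useful. We remove it with the corrector
$$q=A^{-1}Qf(w),\qquad\tilde n=\mathcal N_t(v+q,v').$$
The function $q$ is locally Lipschitz with values in $V$. It satisfies $\|q\|^2\lesssim|w|^{2s-2}\lesssim K$ and $\|q'\|\lesssim|w|^p|w'|$. Also $F(u)\lesssim K+\|v\|^2$. These bounds, and Lemma 2 with $h_1=q'$ and $h_2=Qg$, give
$$E\asymp\tilde n^2+K,\qquad|(t^{\alpha/2}\tilde n)'|\lesssim t^{\alpha/2}(t^{-2}+\|u\|^p)E^{1/2}. \tag{7}$$

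If $\alpha>\alpha_0$, apply Lemma 1(a) with some $\mu\in(\alpha_0,\kappa)$. Since $\|u\|^p\lesssim E^{1/\alpha_0}$, there is $\eta\in(0,1)$ with
$$\|u\|^p\lesssim t^{-1-\eta},\qquad|g|+t^{-\alpha/2}|(t^{\alpha/2}\tilde n)'|\lesssim t^{-1-\eta}E^{1/2}. \tag{8}$$

## 3. Theorem B and the positive half of Theorem A

**Proof of Theorem B.** For $\alpha<\alpha_2$, Lemma 1(a) gives the bound, and (3) gives $\limsup t^\alpha E\le\liminf t^\alpha E$.

For $\alpha\ge\alpha_2$, Lemma 1(a) gives $E\lesssim t^{-\alpha_2+\eta}$. By (8),
$$t^{\alpha_2/2}|g|\lesssim t^{-1-\eta/2},\qquad(t^{\alpha_2/2}\tilde n)'\le t^{(\alpha_2-\alpha)/2}(t^{\alpha/2}\tilde n)'\lesssim t^{-1-\eta/2}.$$
The first estimate and Lemma 1(b) give $K\lesssim t^{-\alpha_2}$. The second gives $\tilde n^2\lesssim t^{-\alpha_2}$. Now use (7). ∎

**Proof of (b)⇒(a) in Theorem A.** Under (I) we have $|Qf(u)|=|Qg|\lesssim\|u\|^pn$. For data outside $N\times N$ we have $n(t_1)>0$. So (6) shows that $t^{\alpha/2}n$ has a positive limit whenever
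$$\int_{t_1}^\infty\|u\|^p\,dt<\infty. \tag{9}$$
Since $E\gtrsim n^2$, this gives (a). For $\alpha>\alpha_0$, (9) follows from (8).

Now let $\alpha=\alpha_0$ and $s\ge4$, and suppose that (a) fails for $u$. By Theorem B, $t^\alpha E\to0$, so $E^{p/s}=o(1/t)$. Since $p/s\ge\frac12$, $K\lesssim E$ and $\alpha p=s$, we have
$$|g|\lesssim K^{p/s}E^{1/2}+\|v\|^{p+1}\lesssim E^{p/s}K^{1/2}+t^{-(s+\alpha)/2}.$$
Take $\mu=\kappa_*$, which here equals $\alpha+\frac s{s+2}$. Then $t^{(\mu-\alpha-s)/2}$ is integrable. By Lemma 1(b), the function $y=t^{\mu/2}K^{1/2}$ satisfies
$$y(t)\le C+\int_{t_1}^to(1/\tau)\,y(\tau)\,d\tau .$$
Hence $y=O(t^\varepsilon)$ for every $\varepsilon>0$. As $\mu p/s>1$, the function $\|u\|^p\lesssim K^{p/s}+t^{-s/2}$ is integrable. So (9) holds, which contradicts $t^\alpha E\to0$. ∎

## 4. Theorem C for α < α₂

If $\alpha_0<\alpha\le\alpha_2$, then (8) and Theorem B give $|(t^{\alpha/2}\tilde n)'|\lesssim t^{-1-\eta}$. Therefore
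$$\ell=\lim_{t\to\infty}t^{\alpha/2}\tilde n(t) \tag{10}$$
exists uniformly on bounded sets of data, and is continuous on $X$.

**Openness and the gap in rates.** Let $\alpha_0<\alpha<\alpha_2$, so that $\kappa_*>\alpha$. Suppose that $E\lesssim t^{-\gamma}$ for some $\gamma\ge\alpha$. By (8) and Lemma 1(b),
$$K\lesssim t^{-\min\{\kappa_*,\gamma+\eta\}}.$$
Taking $\gamma=\alpha$ shows that $t^\alpha K\to0$ for every solution. By (7), $\mathcal S=\{\ell>0\}$, which is open.

If $\ell=0$, integrating (8) from infinity gives $\tilde n\lesssim t^{-\gamma/2-\eta}$. So $\gamma$ can be replaced by $\min\{\kappa_*,\gamma+\eta\}$. After finitely many steps,
$$E\lesssim t^{-\kappa_*}\quad\text{uniformly on bounded subsets of }X\setminus\mathcal S. \tag{11}$$
Under (I), $\ell=0$ on $N\times N$, so Section 3 gives $X\setminus\mathcal S=N\times N$.

**Compactness.** Let $\dim N<\infty$, and let $u_j$ be solutions with bounded data in $X\setminus\mathcal S$. The functions $w_j,w_j',w_j''$ are uniformly bounded. After passing to a subsequence, $w_j$ converges in $C^1$ on compact subintervals of $[t_1,\infty)$.

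Put $D_{ij}=t^{\alpha/2}\mathcal N_t(v_i-v_j,v_i'-v_j')$. By Lemma 2, (F1) and (8),
$$|D_{ij}'|\lesssim t^{-1-\eta}\big(D_{ij}+t^{\alpha/2}|w_i-w_j|\big).$$
Apply Gronwall's inequality backwards from a time $T$, and use (11). With a constant independent of $T$,
$$D_{ij}(t_1)\lesssim T^{(\alpha-\kappa_*)/2}+\int_{t_1}^Tt^{\alpha/2}|w_i-w_j|\,dt .$$
Let $i,j\to\infty$ and then $T\to\infty$. The states at time $t_1$ form a Cauchy sequence, so the data converge.

Thus the closed set $X\setminus\mathcal S$ meets closed balls in compact sets. If $\dim H=\infty$, it therefore has empty interior. The case $\dim H<\infty$ is treated next.

**Density when $\dim H<\infty$ and $0<\alpha<\alpha_2$.** We use Gromov's non-squeezing theorem [6]: a smooth symplectic embedding of a Euclidean ball of radius $r$ in $\mathbb R^{2m}$ into the cylinder $\{x_1^2+y_1^2<R^2\}$ over a conjugate pair requires $R\ge r$. Its use to restrict energy transfer goes back to Kuksin [7].

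Suppose that a closed ball $\mathcal B$ misses $\mathcal S$. By Theorem B, $t^\alpha E\to0$ at each point of $\mathcal B$. By (3), continuous dependence and compactness, this convergence is uniform on $\mathcal B$.

In the variables $(u,\pi)=(u,t^\alpha u')$, equation (1) has the Hamiltonian
$$\tfrac12t^{-\alpha}|\pi|^2+t^\alpha\big(\tfrac12\langle Au,u\rangle+F(u)\big).$$
So, for smooth $F$, the evolution is symplectic in the variables $(x,y)=t^{\alpha/2}(u,u')$. In general, mollify $F$. The mollified potentials are nonnegative, so their flows are global, and for each fixed $t$ these flows converge uniformly on $\mathcal B$ to the flow of (1).

For a unit vector $e\in N^\perp$ we have $\langle x,e\rangle^2+\langle y,e\rangle^2\le Ct^\alpha E$. Non-squeezing therefore gives $\sup_{\mathcal B}t^\alpha E(t)\ge c>0$ for all $t$, a contradiction.

This proves C(1), and C(3) for $\alpha<\alpha_2$. The rest of C(3) is contained in C(2). ∎

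## 5. Theorem C for α ≥ α₂

Here $\alpha>2$, and $d\ge1$ in (4).

**Step 1: a dichotomy.** By Theorem B and (2), $\xi$ and $\dot\xi$ are bounded, $\|v\|\lesssim t^{-\beta-1}$, and $t^{\beta+2}|g|\lesssim e^{-\sigma}$. By (4), $\ddot\xi$ is bounded. By (5), for a suitable $C$,
$$\frac d{d\sigma}\big(J+Ce^{-\sigma}\big)\le-|\dot\xi|^2.$$
Hence $J$ has a finite limit $J_\infty$, and $\dot\xi$ is square integrable, so $\dot\xi\to0$. Since $J_\infty=\inf_\sigma(J+Ce^{-\sigma})$, the set $\{J_\infty<0\}$ is open. On this set $\liminf|\xi|>0$, so the solution is slow by (2).

Let $Z=\{J_\infty\ge0\}$. We claim that $\xi\to0$ for data in $Z$. By (4) and (F2),
$$\frac d{d\sigma}\Big(\langle\xi,\dot\xi\rangle+\frac d2|\xi|^2\Big)\le-sJ_\infty-\frac{pk}2|\xi|^2+o(1).$$
The differentiated quantity is bounded, so $\liminf|\xi|=0$ and $J_\infty=0$. For each small $r>0$, the equality $|\xi|=r$ implies $J\le\frac12|\dot\xi|^2-kr^2/4$, which is impossible at late times. The claim follows by continuity. In particular,
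$$t^2\|u\|^p\to0\quad\text{and}\quad t^{\alpha_2}K\to0\qquad\text{for data in }Z. \tag{12}$$

**Step 2: a cone estimate.** There are $\varepsilon_0,C_0>0$, depending only on $\alpha,s,\nu$, with the following property. Let $0<\varepsilon\le\varepsilon_0$ and $T\ge\max\{t_1,1/\varepsilon\}$. Suppose that on $[T,\infty)$
$$z''+\frac\alpha tz'+Az=h,\qquad|h|\le\varepsilon t^{-2}\|z\|,\qquad|Pz|+t|Pz'|=O(t^{-\beta}).$$
Put $a=|Pz+\frac t{\alpha-1}Pz'|$ and $m=t|Pz'|+\mathcal N_t(Qz,Qz')$. Then
$$a\le m\ \text{ on }[T,\infty),\qquad m=O(t^{-\alpha/2+2C_0\varepsilon}). \tag{13}$$

To prove this, note that $\|z\|\le C(a+m)$ and
$$\Big(Pz+\frac t{\alpha-1}Pz'\Big)'=\frac{tPh}{\alpha-1},\qquad(tPz')'=(1-\alpha)Pz'+tPh.$$
With Lemma 2 and $\alpha-1\ge\alpha/2$, these give
$$ta'\ge-C_0\varepsilon(a+m),\qquad tm'\le-\tfrac\alpha2m+C_0\varepsilon(a+m).$$
Choose $\varepsilon_0$ with $8C_0\varepsilon_0\le\alpha$ and $2C_0\varepsilon_0<\beta$. Then $t(a-m)'\ge-2C_0\varepsilon(a-m)$. If $a>m$ at some time, then $a\ge ct^{-2C_0\varepsilon}$ afterwards, contradicting $a=O(t^{-\beta})$. So $a\le m$, and the inequality for $m'$ completes (13).

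**Step 3: density.** For integers $j\ge\max\{t_1,1/\varepsilon_0\}$, let $Z_j$ be the closed set of data such that $2Lt^2\|u(t)\|^p\le\varepsilon_0$ for all $t\ge j$. By (12), these sets cover $Z$.

If $Z$ had an interior point, Baire's theorem would give some $Z_j$ with an interior point. Since the evolution is a homeomorphism, two solutions with data in $Z_j$ would have states at time $j$ differing by $(\phi,0)$, with $0\ne\phi\in N$. By (F1) and Theorem B, Step 2 applies to their difference. But $a(j)=|\phi|>0=m(j)$, contradicting (13). Hence $X\setminus Z$ is dense, and so is $\mathcal S$.

**Step 4: the rates on $Z$.** Take data in $Z$. By (12), Step 2 applies to $z=u$ with arbitrarily small $\varepsilon$. Thus $\|u\|+t|w'|=O(t^{-\gamma})$ for every $\gamma<\alpha/2$. Since $p\alpha/2\ge2+p$,
$$\|u\|^p=O(t^{-2-2\delta}),\qquad\delta=p/4 .$$
It follows that $t^{\alpha/2}|f(u)|$ is integrable and that $|w'|^2+F(u)=o(t^{-\alpha})$. By (6), $t^{\alpha/2}n$ has a limit $\ell_0$, and $t^\alpha E\to\ell_0^2/2$.

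Suppose that $\ell_0=0$, and that $\|u\|=O(t^{-\gamma})$ with $\alpha/2-1<\gamma\le\alpha-1$. Then $|f(u)|=O(t^{-\gamma-2-2\delta})$. Apply Gronwall's inequality to (6) from infinity, and integrate $(t^\alpha w')'=-t^\alpha Pf(u)$ from $t_1$. This gives
$$n=O(t^{-\gamma-1-2\delta}),\qquad|w'|=O(t^{-\alpha}+t^{-\gamma-1-\delta}).$$
Since $w\to0$, we may replace $\gamma$ by $\min\{\gamma+\delta,\alpha-1\}$. After finitely many steps $\gamma=\alpha-1$. The same bounds, with $F(u)\le L\|u\|^p\|u\|^2$, then give $E=O(t^{-2\alpha})$. As $t^{2\alpha}E$ is nondecreasing, it has a positive limit unless $u=0$.

**Step 5: openness.** If $\alpha>\alpha_2$, Steps 1 and 4 give $\mathcal S=X\setminus Z$. If $\alpha=\alpha_2$, then (7), (10) and (12) give $\mathcal S=(X\setminus Z)\cup\{\ell>0\}$. Both sets are open. ∎

## 6. Proof of Theorem D

Since $\alpha>\alpha_0$, the number $\delta=p(\alpha-1)-2$ is positive. By Lemma 2, the propagator of the linear equation on $QV\times QH$ satisfies $\|\mathcal U(t,\tau)\|\le C(\tau/t)^{\alpha/2}$ for $t,\tau\ge t_1$.

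For continuous $h$ with $|h|\le\Theta t^{-\alpha-1-\delta}$, define $z=\mathcal Rh$ by
$$Pz'=-t^{-\alpha}\int_t^\infty\tau^\alpha Ph\,d\tau,\quad Pz(\infty)=0,\quad(Qz,Qz')=-\int_t^\infty\mathcal U(t,\tau)(0,Qh)\,d\tau .$$
Then $z''+\frac\alpha tz'+Az=h$ and $t^{-1}|Pz|+|z'|+\|Qz\|\le C\Theta t^{-\alpha-\delta}$.

Fix a unit vector $\phi\in N$. Consider the continuous functions $u:[T,\infty)\to V$ with $\sup t^{\alpha-1}\|u\|\le2$, with the metric of this weighted norm. By (F1), for large $T$ the map
$$u\mapsto t^{1-\alpha}\phi-\mathcal Rf(u)$$
preserves this set and has Lipschitz constant at most $CT^{-\delta}<1$. Its fixed point is a nonzero solution of (1) with $E=O(t^{-2\alpha})$. By monotonicity of $t^{2\alpha}E$, we get $E\sim ct^{-2\alpha}$ with $c>0$.

Extend $u$ to $(0,\infty)$. It suffices to show that $\Sigma=\{t:(u,u')(t)\in N\times N\}$ is countable. Let $t_*\in\Sigma$.

* If $w(t_*)=0$, then $w'(t_*)\ne0$, so $t_*$ is an isolated zero of $w$.
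* If $w(t_*)\neq0$, then $\zeta=A^{-1}Qf(w(t_*))\ne0$. The function $\langle u',\zeta\rangle$ vanishes on $\Sigma$ and has derivative $-\langle A\zeta,\zeta\rangle\ne0$ at $t_*$. So $t_*$ is isolated in $\Sigma$.

There are only countably many points of either kind. ∎

## 7. The counterexamples in Theorem A

We prescribe a curve along which the range component steadily gives energy to the kernel component. We then build a potential for which this curve solves (1). Notation in this section is local, and $t\ge T$ with $T$ large.

We use the following case of the $C^{1,1}$ Whitney extension theorem, due in Hilbert spaces to Wells [8]; see also [9].

> Let $\Gamma\subset H$ and $h:\Gamma\to H$. Suppose that $|h(x)-h(y)|\le C|x-y|$ and $|\langle h(x),x-y\rangle|\le C|x-y|^2$ for all $x,y\in\Gamma$. Then there is $\Phi:H\to\mathbb R$ with globally Lipschitz gradient such that $\Phi=0$ and $\nabla\Phi=h$ on $\Gamma$.

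Take $H=\mathbb C\oplus W$, regarded as a real Hilbert space, and $A=0\oplus B^2$. Condition (b) fails in two cases.

* **Case 1: $\alpha<\alpha_0$.** Choose $\gamma$ as in Theorem A. Let $W=\mathbb C$, $B=1$, $\psi=1$ and $r(t)=t^{-\gamma/s}$.
* **Case 2: $\alpha=\alpha_0$ and $s<4$.** Put $\gamma=\alpha$. Let $W=L^2((1,2);\mathbb C)$, let $B$ be multiplication by $\sqrt{3/7}\,x$, let $\psi=1$, and let $r(t)=t^{-1/p}(\log t)^{-1/(2p)}$.

In both cases $|\psi|=|B\psi|=1$, and (G) holds.

Fix $s'\in(s,s+p/2)$. Choose $U$, smooth on $(0,\infty)$, such that $U(r)=r^s/s+r^{s'}/s'$ for $0\le r\le1$, and $U(r)/r^s$ is nondecreasing and eventually constant. Then $rU'-sU\ge0$, and $rU'-sU=(1-s/s')r^{s'}$ for $r\le1$.

### Step 1: the curve

Put
$$\Lambda=\frac d{dt}\Big(U(r)+\frac12rU'(r)\Big)+\frac\alpha trU'(r)\sim\Big(\alpha-\frac{(s+2)\gamma}{2s}\Big)\frac{r^s}t .$$
The coefficient is positive in both cases. Define $\rho>0$ by
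$$t^\alpha\rho(t)^2=\int_t^\infty\tau^\alpha\Lambda(\tau)\,d\tau,\qquad\text{so that}\qquad(\rho^2)'+\frac\alpha t\rho^2=-\Lambda. \tag{14}$$
In Case 1 the integral converges because $\gamma>\alpha$, and $\rho^2\asymp r^s$. In Case 2 it converges because $s/(2p)>1$, and $\rho^2\asymp r^s\log t$.

Let $\omega=r^{p/2}$ and $b=r/(t\omega)$. Up to constants, these will be the angular speed of a spiral and the distance between its turns. In Case 1, $b/\rho\asymp t^{\gamma/\alpha_0-1}\le1$. In Case 2, $b\asymp\rho$. In both cases $r,\rho,b$ are decreasing, and
$$t\omega\to\infty,\qquad b\lesssim\rho,\qquad r\omega\lesssim\rho\lesssim r\omega\sqrt{\log t}. \tag{15}$$
Define phases by
$$\theta'=\big(U'(r)/r-(r'/r)^2\big)^{1/2}\sim\omega,\qquad\varphi'=\big(1-(\rho'/\rho)^2\big)^{1/2}\in[\tfrac12,1].$$
From these formulas and (14), each $y\in\{r,\Lambda,\rho,\theta'\}$ satisfies $|y^{(j)}|\le C_jt^{-j}y$. Also $|\varphi^{(j+1)}|\le C_jt^{-j-2}$ for $j\ge1$. Set
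$$u(t)=(w(t),v(t))=\big(re^{i\theta},\ \rho e^{i\varphi B}\psi\big).$$
Then $|w'|^2=rU'(r)$, $|v'|=|Bv|=\rho$ and $|u''|\lesssim\rho$.

The energy of this curve for the potential $F_0(w,v)=U(|w|)$ is $E_0=\rho^2+U(r)+\frac12rU'(r)$. By (14), $E_0'=-\frac\alpha t|u'|^2$. Hence the residual
$$R=u''+\frac\alpha tu'+Au+\nabla F_0(u)$$
is orthogonal to $u'$. Its components are
$$R_w=e^{i\theta}\Big[r''+\frac{r'^2}r+\frac{\alpha r'}t+i\Big(r\theta''+2r'\theta'+\frac{\alpha r\theta'}t\Big)\Big],$$
$$R_v=e^{i\varphi B}\Big[\rho''+\frac{\alpha\rho'}t+\frac{\rho'^2}\rho B^2+i\Big(\rho\varphi''-\frac{\Lambda\varphi'}\rho\Big)B\Big]\psi .$$
By (15),
$$|R|+|R'|\lesssim\frac{r\omega}t+\frac\rho{t^2}+\frac{r^s}{t\rho}\lesssim\frac{r\omega}t=r^pb.$$
So $h=-r^{-p}R$ satisfies
$$|h|+|h'|\lesssim b,\qquad\langle h,u'\rangle=0. \tag{16}$$

### Step 2: the extension

We claim that, for $T\le t<\tau$,
$$|u(\tau)-u(t)|\gtrsim\begin{cases}\rho(t)(\tau-t),&\tau-t\le1,\\ b(t),&\tau-t\ge1.\end{cases} \tag{17}$$
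We use the inequality $|a_1e_1-a_2e_2|\ge\frac12a_1|e_1-e_2|$, valid for unit vectors $e_1,e_2$ and $a_1,a_2>0$.

The first line of (17) follows from the $v$ component, since $|e^{i\vartheta B}\psi-\psi|\gtrsim\vartheta$ for $0\le\vartheta\le1$.

For the second line in Case 2, note that $|e^{i\vartheta B}\psi-\psi|^2$ is continuous and positive for $\vartheta\ge\frac12$, and tends to $2$. So $|v(\tau)-v(t)|\gtrsim\rho(t)\gtrsim b(t)$.

For the second line in Case 1, use $w$. If $1\le\tau-t\le1/\omega(t)$, then $\theta(\tau)-\theta(t)\in[\omega(t)/2,2]$, so $|w(\tau)-w(t)|\gtrsim r(t)\omega(t)\gtrsim b(t)$. If $\tau-t\ge1/\omega(t)$, then $r(t)-r(\tau)\gtrsim b(t)$. This proves (17).

In particular the curve is injective. If $\tau-t\le1$, then (16) and Taylor's formula give
$$|h(\tau)-h(t)|\lesssim b(t)(\tau-t),\qquad|\langle h(t),u(\tau)-u(t)\rangle|\lesssim b(t)\rho(t)(\tau-t)^2,$$
and the second bound also holds with $h(\tau)$ in place of $h(t)$. If $\tau-t\ge1$, then $|h(t)|+|h(\tau)|\lesssim b(t)$.

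Since $b\lesssim\rho$, (17) shows that the extension theorem applies. We obtain $\Phi$ with Lipschitz gradient such that $\Phi(u(t))=0$ and $\nabla\Phi(u(t))=h(t)$.

### Step 3: the potential

Now let $(w,v)$ be a general point of $H$, and put $r=|w|$. For small $r>0$, regard $\rho$ as a function of $r$ by inverting $t\mapsto r(t)$. Then $|\partial_r^j\rho|\lesssim\rho r^{-j}$ for $j\le2$, and $\rho\lesssim r^{s/2}|\log r|^{1/2}\lesssim r$.

Choose $\chi\in C_c^\infty(\frac12,2)$ with $\chi(1)=1$. Choose a smooth $\zeta$ equal to $1$ on $[0,\frac12]$ and to $0$ on $[1,\infty)$. For small $r_0>0$ put
$$\Psi=r^p\,\zeta(r/r_0)\,\chi\big(|v|/\rho(r)\big),\qquad G=\Psi\Phi,\qquad F=F_0+G,$$
where $\Psi=0$ if $r=0$ or $r\ge r_0$. For $j\le2$ we have $|D^j\Psi|\lesssim r^p\rho^{-j}$, uniformly in $r_0$.

Every point with $0<r\le2r_0$ and $|v|\le3\rho$ lies within $C\rho$ of the curve. Indeed, choose $t$ with $r(t)=|w|$. Then choose $\tau\in[t,t+4\pi/\omega(t)]$ such that $w(\tau)$ has the same argument as $w$. The distance to $u(\tau)$ is at most $C(b+\rho)\lesssim\rho$.

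At such points, therefore, $|\Phi|\lesssim\rho^2$ and $|\nabla\Phi|\lesssim\rho$. Uniformly in $r_0$, we get
$$|G|\lesssim r^p\rho^2,\qquad|\nabla G|\lesssim r^p\rho,\qquad\operatorname{Lip}_{\rm loc}(\nabla G)\lesssim r^p. \tag{18}$$
We now check the hypotheses.

* The function $G$ vanishes near each $(0,v)$ with $v\neq0$. By (18), it is $C^1$ at the origin, with zero gradient there. The Hessian of $F_0$ is $O(r^p)$. Integrating along segments gives the Lipschitz bound in (F1).
* On the support of $G$ we have $|G|+|\nabla G|\,|(w,v)|\lesssim r^{p+1}\rho=o(r^{s'})$ as $r\to0$, because $s'<s+p/2$. For small $r_0$ this gives (F2) and $F\ge\frac12U(|w|)\ge|w|^s/(2s)$. Hence $F\ge0$, and (F3) holds.
* The function $G$ vanishes near each $(w,0)$ with $w\ne0$. So (I) holds.

### Step 4: conclusion

For large $t$ we have $G(u(t))=0$ and $\nabla G(u(t))=r^ph=-R$. Thus $u$ solves (1) for large $t$, with energy $E=E_0\asymp\rho^2$. Continue this solution backwards to $t_0$. Its data lie outside the invariant set $N\times N$, since $v(t)\ne0$ for large $t$. Finally,
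$$E\asymp t^{-\gamma}\quad\text{in Case 1},\qquad E\asymp t^{-\alpha}(\log t)^{-\frac{4-s}{2(s-2)}}\quad\text{in Case 2}.$$
In both cases $t^\alpha E\to0$, so (a) fails. This completes the proof of Theorem A. ∎
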